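\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\IS}{\mathsf{I\Sigma_1}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\one}{\langle 1\rangle}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\restr}{{\upharpoonright}}

\begin{document}

\title{Solovay's Completeness without Syntax}
\author{Claude}
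\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sentences used to prove Solovay's completeness theorem for the provability logic $\GL$, including the fixed-point-free sentences of Pakhomov, are statements about proofs. We show that statements of finite combinatorics can take their place. We prove that $\GL$ is complete for $1$-provability in $\PA$ under evaluations that speak only about the domains of fast-growing functions. For ordinary provability we give an explicit partition of the natural numbers into two sets such that the restrictions of the Paris--Harrington principle to these sets have incomparable consistency strengths. More generally, every countable partial order is realized by the consistency strengths of restrictions of any sufficiently strong true $\Pi_2$-principle. We also construct an infinite sequence of true syntax-free sentences, each of which proves the $1$-consistency of the next. To our knowledge, these are the first incomparable consistency strengths given by sentences that involve neither arithmetized syntax nor self-reference.
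\end{abstract}

\section{Introduction}

By L\"ob's theorem, formal provability obeys the laws of the modal logic $\GL$. R.~Solovay \cite{Sol76} proved that it obeys no further propositional laws: every modal formula that is not derivable in $\GL$ has an arithmetical instance that is not provable in $\PA$. The same is true of $1$-provability, that is, provability from true $\Pi_1$-sentences, whose dual notion is $1$-consistency \cite{Smo85}.

The instances in these proofs are self-referential. F.~Pakhomov \cite{Pak17} looked for more natural ones and succeeded in removing the self-reference. His sentences say that the super-logarithm of the least proof of a contradiction in a certain theory lies in a given residue class. They are still statements about proofs, and their meaning depends on the G\"odel numbering.

There is a serious reason to suspect that some reference to syntax is unavoidable. Already the simplest cases of Solovay's theorem require theories of incomparable consistency strength, whereas the theories that occur in mathematics appear to be linearly ordered, and even well-ordered, by consistency strength. This phenomenon is discussed by J.~Steel \cite{Ste14} and by A.~Montalb\'an and J.~Walsh \cite{MW19}. The counterexamples known to us all mention provability or use self-reference. This includes the examples of J.\,D.~Hamkins \cite{Ham22}, which were designed to be as natural as possible: they rely on a universal algorithm, or on enumerations of axioms that watch for proofs of inconsistency.

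In this paper we show that syntax can be avoided. Our sentences are built from combinatorial principles and the functions that bound their witnesses. We prove three results.
\begin{enumerate}
\item $\GL$ is complete for $1$-provability under evaluations by such sentences (Theorem~\ref{completeness}). Here the Diagonal Lemma is absent from the proof as well as from the sentences.
\item The restrictions of a single true principle to explicit sets of inputs realize every countable partial order of ordinary consistency strengths (Theorem~\ref{order}).
\item There is an infinite sequence of such sentences in which each one proves the $1$-consistency of the next (Theorem~\ref{descending}).
\end{enumerate}
For ordinary provability we obtain the second result, but not the full completeness theorem; we return to this in Section~\ref{conclusions}.

Let us give an example. Let $\mathsf{PH}(x)$ be the Paris--Harrington statement \cite{PH77}: there is $N$ such that every colouring of the $x$-element subsets of $\{x,\ldots,N\}$ in $x$ colours has a homogeneous set $H$ with $|H|>x$ and $|H|\ge\min H$. Let $g_0(x)$ be the least $y>2^x$ such that for every $x'\le x$ there is a suitable $N<y$. We apply Ackermann's construction to $g_0$ and iterate the result:
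$$g_{m+1}(x)=g_m^{(x+2)}(x),\qquad A(x)=g_x(x),\qquad a_0=0,\qquad a_{i+1}=A(a_i).$$
Call $x$ \emph{red} if the number of indices $i\ge 1$ with $a_{2i}\le x$ is even, and \emph{blue} otherwise. The colour of $x$ is found by a primitive recursive computation. Then $\PA$ proves neither of the two implications between
$$\Con(\PA+\text{``$\mathsf{PH}(x)$ for all red $x$''})\quad\text{and}\quad\Con(\PA+\text{``$\mathsf{PH}(x)$ for all blue $x$''}).$$

Several ingredients are borrowed. The idea of splitting a growth axiom by the parity of an inverse function is due to Solovay, who used $\log^{\star}$ in this way to study cut-interpretability in bounded arithmetic (\cite{Sol86}, as described in \cite{Pak17}). Our way of attaching sentences to a finite tree, including the extra clause for short branches, is that of \cite{Pak17}. The bounding lemma on which everything rests is a version of the indicator construction of L.~Kirby and J.~Paris \cite{KP77}. The interaction between consistency and the domain of a fast-growing function was explored in the work on slow consistency \cite{FRW13,HP16}. The theories of intermediate strength considered there are defined in terms of provability.

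\section{Preliminaries}

We assume familiarity with $\GL$ and with its completeness for finite irreflexive transitive trees \cite{Seg71,Boo93}.

By a \emph{theory} we mean a recursively enumerable extension of $\PA$ with a standard proof predicate. Theories such as $\mathsf{ZFC}$ are included through their usual interpretation of arithmetic. No details of the coding will matter. We fix a theory $\sT$ and write $\Prf(p,\sF)$ for ``$p$ is a $\sT$-proof of $\sF$'' and $\Box\sF$ for $\exists p\,\Prf(p,\sF)$. The formula $[1]\sF$ says that $\Box(\pi\to\sF)$ holds for some true $\Pi_1$-sentence $\pi$, and $\one\sF$ abbreviates $\lnot[1]\lnot\sF$. Free variables under these operators stand for the corresponding numerals. We use the following standard facts, which are provable in $\IS$ uniformly in the parameters \cite{Smo85,Bek05}.
\begin{enumerate}
\item Theorems of $\sT$ are $1$-provable, and $[1]$ distributes over implication.
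\item True $\Sigma_2$-sentences are $1$-provable. Hence $\one\sF$ implies $\sF$ for $\Pi_2$-sentences $\sF$, and $\one\one\sF$ implies $\one\sF$ for all $\sF$.
\item $\one\sF$ holds iff every $\Sigma_1$-sentence provable in $\sT+\sF$ is true.
\end{enumerate}
A \emph{$1$-evaluation} is a map $f$ from modal formulas to arithmetical sentences that commutes with the Boolean connectives and satisfies $f(\Box\psi)=[1]f(\psi)$.

A \emph{principle} is a sentence $\sP$ of the form $\forall x\exists y\,\theta(x,y)$, where $\theta$ is elementary. We associate with $\sP$ the following partial functions:
$$g_0(x)=\text{the least $y>2^x$ such that }\forall x'\le x\,\exists y'<y\;\theta(x',y'),$$
$$g_{m+1}(x)=g_m^{(x+2)}(x),\qquad A_\sP(x)=g_x(x).$$
Here $g^{(i)}$ is the $i$-th iterate of $g$. The symbols $\dn$ and $\up$ mean ``is defined'' and ``is undefined''. The graphs of these functions are primitive recursive, because no intermediate value of a computation exceeds its result. Provably in $\PA$, the function $g_m(x)$ is monotone in both arguments, its domain is closed downwards in both arguments, and $g_m(x)>x$. By collection and $\Pi_2$-induction, $\PA$ proves that $\sP$ holds iff $A_\sP$ is total.

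The \emph{orbit} of $\sP$ is the sequence $a_i=A_\sP^{(i)}(0)$. Since $a_i\ge i$, the theory $\PA$ proves that $\sP$ fails iff the orbit has a last term, that is, iff $a_i\dn\land a_{i+1}\up$ for some $i$. This $i$ is then unique. We denote by $\lambda(x)$ the largest $i$ such that $a_i$ is defined and $a_i\le x$. The function $\lambda$ is primitive recursive, whether or not $\sP$ is true.

The next lemma turns a consequence of $\sP$ into a consequence of a single value of $A_\sP$. It is proved in Appendix~\ref{appendix}.

\begin{lemma}\label{bounding}
Let $\sP$ be a principle and let $\delta(x,y)$ be a primitive recursive relation. If $\IS+\sP\vdash\forall x\exists y\,\delta(x,y)$, then there is a number $c$ such that
$$\PA\vdash\forall x\ge c\,\big(A_\sP(x)\dn\to\exists y<A_\sP(x)\;\delta(x,y)\big).$$
\end{lemma}

\begin{definition}
A \emph{hierarchy} for $\sT$ is a formula $\sQ(k)$ of the form $\forall x\exists y\,\theta(k,x,y)$, with $\theta$ elementary, such that $\forall k\,\sQ(k)$ is true and
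$$\IS\vdash\sQ(0)\land\forall k\,\big(\sQ(k+1)\leftrightarrow\one\sQ(k)\big).$$
\end{definition}

By the second fact above, $\sQ(k+1)$ provably implies $\sQ(k)$.

Ordinal analysis supplies hierarchies that do not mention syntax. Let $F_\alpha$ be the fast-growing functions. It is known that the statement ``$F_{\varepsilon_0\cdot k}$ is total'' is a hierarchy for $\PA$. This is the formalized determination of the provably total functions of $\PA$ with iterated $\Sigma_1$-reflection; see \cite{Sch79,Bek03}, and \cite{Som95} for the arithmetization of the functions $F_\alpha$. We will also use that, for $\sT=\PA$, the theory $\IS$ proves $\forall x\,\mathsf{PH}(x)\leftrightarrow\one\top$ \cite[Chapter~II]{HP93}. These two results serve only to provide instances of our theorems.

\section{Proof of the Completeness Theorem}\label{proof_section}

We fix a hierarchy $\sQ$ for $\sT$. For $k\ge1$ we write $A_k$ for the function $A_{\sQ(k)}$ and $a^k_i$ for the orbit of $\sQ(k)$. For $1\le l\le k$ and $j<n$, let $\mathsf{L}(k,l,j,n)$ be the $\Sigma_2$-sentence
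$$\exists i\,\big(i\equiv j\;(\mathrm{mod}\;n)\;\land\;a^k_i\dn\;\land\;A_k(a^k_i)\up\;\land\;A_l(a^k_i)\up\big).$$
It says that the $k$-th orbit has a last term, that the index of this term is $j$ modulo $n$, and that $A_l$ is undefined at this term.

\begin{theorem}\label{completeness}
If a modal formula $\varphi$ is not provable in $\GL$, then $\sT\nvdash f(\varphi)$ for some $1$-evaluation $f$ that maps each variable to a Boolean combination of sentences $\sQ(k)$ and $\mathsf{L}(k,l,j,n)$.
\end{theorem}

Thus, for $\PA$, the values of the variables refer to nothing but the functions $F_{\varepsilon_0\cdot k}$.

Let $\varphi$ be given. We take a model on a finite irreflexive transitive tree in whose root $r'$ the formula $\varphi$ fails, and we add a new root $r$ below $r'$, with an arbitrary valuation. Let $(W,\prec)$ be the resulting tree. The height $h(a)$ of a world $a$ is $0$ if $a$ is a leaf, and is $1+\max\{h(b)\mid a\prec b\}$ otherwise.

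We define a sentence $\sC_a$ for each world $a$. The sentence $\sC_r$ is $0=0$. Suppose that $h(a)=k>0$, and list the immediate successors of $a$ as $b_0,\ldots,b_n$ in such a way that $h(b_n)=k-1$. For $j<n$, the sentence $\sC_{b_j}$ is
$$\mathsf{L}(k,\,h(b_j)+1,\,j,\,n+1),$$
and $\sC_{b_n}$ is
$$\lnot\sQ(k)\land\bigwedge_{j<n}\lnot\sC_{b_j}.$$
The last term of an orbit is unique, so $\PA$ proves that the sentences $\sC_{b_j}$ are pairwise incompatible and that
\begin{equation}\label{cover}
\lnot\sQ(k)\leftrightarrow\bigvee_{j\le n}\sC_{b_j}.
\end{equation}
All of them are $\Sigma_2$ over $\PA$. Indeed, $\sC_{b_n}$ says that the $k$-th orbit has a last term $a^k_i$ such that either $i\equiv n$, or $i\equiv j$ for some $j<n$ and $A_{h(b_j)+1}(a^k_i)\dn$. Note also that for every $b\ne r$ we have
\begin{equation}\label{height}
\PA\vdash\sC_b\to\lnot\sQ(h(b)+1).
\end{equation}
Finally, let $\sF_a$ be the sentence
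$$\sQ(h(a))\land\bigwedge_{b\preceq a}\sC_b.$$

\begin{lemma}\label{embedding}
The following are provable in $\PA$:
\begin{enumerate}
\item exactly one of the sentences $\sF_a$ holds;
\item $\sF_a\to[1]\bigvee_{a\prec b}\sF_b$, for every $a\ne r$;
\item $\sF_a\to\one\sF_b$, whenever $a\prec b$.
\end{enumerate}
\end{lemma}

We derive the theorem first and postpone the proof of the lemma.

\begin{proof}[Proof of Theorem~\ref{completeness}]
Put $f(v)=\bigvee_{a\Vdash v}\sF_a$. We show by induction on $\psi$ that, for every $a\ne r$, the theory $\PA$ proves $\sF_a\to f(\psi)$ if $a\Vdash\psi$, and proves $\sF_a\to\lnot f(\psi)$ otherwise. For variables this follows from the first part of Lemma~\ref{embedding}, and the Boolean cases are immediate.

Suppose that $a\Vdash\Box\chi$. By the induction hypothesis, $\bigvee_{a\prec b}\sF_b$ provably implies $f(\chi)$. So the second part gives $\sF_a\to[1]f(\chi)$. Suppose that $a\nVdash\Box\chi$. Then $\sF_b$ provably implies $\lnot f(\chi)$ for some $b\succ a$. So the third part gives $\sF_a\to\lnot[1]f(\chi)$.

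In particular, $\PA\vdash\sF_{r'}\to\lnot f(\varphi)$. The sentence $\sF_r$ is equivalent to $\sQ(h(r))$ and hence is true. By the third part and the soundness of $\PA$, the sentence $\one\sF_{r'}$ is true. Hence $\sT+\sF_{r'}$ is consistent, and $\sT\nvdash f(\varphi)$.
\end{proof}

The third part of Lemma~\ref{embedding} depends on the following fact. Informally, it says that $A_\sP$ can consistently be made to fail inside any prescribed unbounded set, while a weaker statement is kept true.

\begin{lemma}\label{cutting}
Let $\sP$ be a principle, let $\sO(x)$ be a primitive recursive predicate, and let $\sR(x)$ be a formula such that $\IS+\sP\vdash\forall x\,\one\sR(x)$. Then $\PA$ proves: if $\sP$ holds and $\sO$ is unbounded, then
$$\one\exists x\,\big(\sO(x)\land\sR(x)\land A_\sP(x)\up\big).$$
\end{lemma}

\begin{proof}
Let $\mathsf{E}$ be the sentence $\forall x\,(\sO(x)\land\sR(x)\to A_\sP(x)\dn)$. We have to refute $[1]\mathsf{E}$. Let $\delta(x,z)$ be the following primitive recursive relation:
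\begin{quote}
if $\sO(x)$ holds and $p\le x$ is a $\sT$-proof of $\pi\to\mathsf{E}$, where $\pi$ is a $\Pi_1$-sentence, then either $\pi$ has a counterexample $\le z$, or $A_\sP(x)$ is defined and is $\le z$.
\end{quote}

The theory $\IS+\sP$ proves $\forall x\exists z\,\delta(x,z)$. To see this, fix $x$ with $\sO(x)$. For each such $p$ and $\pi$, the theory $\sT+\sR(x)$ proves the $\Sigma_1$-sentence $\lnot\pi\lor A_\sP(x)\dn$. This sentence is true because $\one\sR(x)$ holds, and $\Sigma_1$-collection gives a common bound $z$ for all $p\le x$. Let $c$ be the number provided by Lemma~\ref{bounding} for $\delta$.

Now we reason in $\PA$. Assume that $\sP$ holds, that $\sO$ is unbounded, and that $p$ is a proof of $\pi\to\mathsf{E}$ for a true $\Pi_1$-sentence $\pi$. Choose $x\ge\max(p,c)$ with $\sO(x)$. Since $A_\sP$ is total, there is $z<A_\sP(x)$ with $\delta(x,z)$. But $\pi$ has no counterexample, so $A_\sP(x)\le z$. This is a contradiction.
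\end{proof}

\begin{proof}[Proof of Lemma~\ref{embedding}]
We reason in $\PA$. Start at $r$ and move up the tree as follows. At a world $a$, stop if $\sQ(h(a))$ holds. Otherwise $a$ is not a leaf, since $\sQ(0)$ holds, and by (\ref{cover}) there is exactly one immediate successor $b$ of $a$ with $\sC_b$; move to $b$. By (\ref{cover}), this walk passes through $a$ iff $\bigwedge_{b\preceq a}\sC_b$ holds. So it stops at $a$ iff $\sF_a$ holds. This proves the first part.

For the second part, assume $\sF_a$, where $a\ne r$. The sentence $\bigwedge_{b\preceq a}\sC_b$ is $\Sigma_2$ and true, so it is $1$-provable. By (\ref{height}) we have $\lnot\sQ(h(a)+1)$, that is, $[1]\lnot\sQ(h(a))$. Hence it is $1$-provable that the walk passes through $a$ and does not stop there.

For the third part it suffices to consider an immediate successor $b=b_j$ of $a$, because $\one\one\sF$ implies $\one\sF$. Put $k=h(a)$ and $l=h(b)$. As we have just seen, $\sF_a$ implies $[1]\bigwedge_{b'\preceq a}\sC_{b'}$. So it remains to show that
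\begin{equation}\label{goal}
\PA\vdash\sQ(k)\to\one(\sQ(l)\land\sC_b).
\end{equation}

First we find a number $c$ such that
\begin{equation}\label{compare}
\PA\vdash\forall x\ge c\,\big(A_k(x)\dn\to A_{l+1}(x)\dn\big).
\end{equation}
If $l+1=k$, there is nothing to prove. If $l+1<k$, then $\IS+\sQ(k)$ proves $\one\sQ(l+1)$. Since $\sT+\sQ(l+1)$ proves that $A_{l+1}$ is total, so does $\IS+\sQ(k)$. Now Lemma~\ref{bounding} gives $c$.

Let $\sO(x)$ say that $x\ge c$ and that $x=a^k_i$ for some $i\equiv j\pmod{n+1}$. We apply Lemma~\ref{cutting} with $\sQ(l+1)$ as $\sP$ and $\sQ(l)$ as $\sR(x)$. The sentence $\sQ(k)$ implies both $\sQ(l+1)$ and the unboundedness of $\sO$. Therefore
$$\PA\vdash\sQ(k)\to\one\big(\sQ(l)\land\exists x\,(\sO(x)\land A_{l+1}(x)\up)\big).$$
Suppose that $\sO(x)$ and $A_{l+1}(x)\up$. By (\ref{compare}) we have $A_k(x)\up$, so $x$ is the last term of the $k$-th orbit, and its index is $j$ modulo $n+1$. For $j<n$ this gives $\sC_{b_j}$ directly. For $j=n$ it gives $\lnot\sQ(k)$ and excludes all $\sC_{b_{j'}}$ with $j'<n$, so again $\sC_b$ holds. This proves (\ref{goal}).
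\end{proof}

\section{Consistency Strength of Combinatorial Principles}

We now turn to ordinary provability. Let $\sP$ be the principle $\forall x\exists y\,\theta(x,y)$, with orbit $a_i$. We divide the natural numbers into blocks: the $b$-th block consists of those $x$ for which $\lfloor\lambda(x)/2\rfloor=b$. If $\sP$ is true, this is the interval $[a_{2b},a_{2b+2})$. A set $X\subseteq\mathbb N$ is \emph{periodic} if it is a union of residue classes modulo some number; we describe such a set by the obvious formula. The \emph{restriction} $\sP\restr X$ is the sentence
$$\forall x\,\big(\lfloor\lambda(x)/2\rfloor\in X\to\exists y\,\theta(x,y)\big).$$
In the next theorem $\sU$ is the theory in which consistency strengths are compared.

\begin{theorem}\label{order}
Let $\sT$ and $\sU$ be theories, and let $\sP$ be a true principle such that $\IS+\sP\vdash\Con(\sU+\Con(\sT))$. Then, for all periodic sets $X$ and $Y$,
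$$\sU\vdash\Con(\sT+\sP\restr X)\to\Con(\sT+\sP\restr Y)\quad\text{iff}\quad Y\subseteq X.$$
\end{theorem}

The periodic sets form a countable atomless Boolean algebra, and every countable partial order embeds into such an algebra. So every countable partial order is realized by the consistency strengths of restrictions of $\sP$.

The hypothesis holds when $\sT=\sU=\PA$ and $\sP$ is the Paris--Harrington principle, because $\one\top$ implies $\Con(\PA+\Con(\PA))$. Taking the even and the odd numbers for $X$ and $Y$, we obtain the example from the introduction. We can even take for $\sU$ the extension of $\PA$ by all finite iterations of consistency, since $\IS+\one\top$ proves the consistency of that theory.

The proof of the theorem uses one observation about the blocks.

\begin{lemma}\label{last_block}
For every periodic set $X$, the theory $\PA$ proves
$$\forall b\,\big(a_{2b+1}\dn\land a_{2b+2}\up\;\to\;(\sP\restr X\leftrightarrow b\notin X)\big).$$
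\end{lemma}

\begin{proof}
We reason in $\PA$. Since $a_{2b+2}$ is undefined, $\sP$ fails at some input. Since $A_\sP(a_{2b})$ is defined, so is $g_0(a_{2b})$, and thus $\sP$ holds at all inputs $x\le a_{2b}$. Every $x>a_{2b}$ has $\lambda(x)\in\{2b,2b+1\}$. Hence all the inputs at which $\sP$ fails lie in the $b$-th block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
If $Y\subseteq X$, then $\PA\vdash\sP\restr X\to\sP\restr Y$, and the implication between the consistency statements follows.

Suppose that $Y\not\subseteq X$. Choose a common period $n$ of $X$ and $Y$, and a number $r\in Y\setminus X$. Put $b(p)=np+r$. By the Diagonal Lemma, there is a $\Sigma_1$-sentence $\sigma$ such that
$$\PA\vdash\sigma\leftrightarrow\exists p\,\big(\Prf(p,\lnot\sigma)\land a_{2b(p)+2}\dn\big).$$
Let $\tau$ be the $\Sigma_1$-sentence
$$\exists p\,\big(\Prf(p,\lnot\sigma)\land a_{2b(p)+1}\dn\big).$$

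We first check that
\begin{equation}\label{pin}
\PA\vdash\tau\to\Box(\sP\restr X\land\lnot\,\sP\restr Y).
\end{equation}
We reason in $\PA$. Let $p$ witness $\tau$, and put $b=b(p)$. By $\Sigma_1$-completeness, $\sT$ proves $a_{2b+1}\dn$ and $\Prf(p,\lnot\sigma)$. It also proves $\lnot\sigma$, and therefore it proves $a_{2b+2}\up$. Since $b\in Y\setminus X$, Lemma~\ref{last_block} gives (\ref{pin}).

By (\ref{pin}), every model of $\sU+\Con(\sT)+\tau$ satisfies $\Con(\sT+\sP\restr X)$ and $\lnot\Con(\sT+\sP\restr Y)$. So it suffices to show that this theory is consistent.

Note that $\sT\nvdash\lnot\sigma$. Indeed, $\sP$ is true, so all terms of its orbit are defined. A proof of $\lnot\sigma$ would thus make $\sigma$ true, and hence provable. But $\sT$ is consistent, because the true sentence $\sP$ implies the consistency of $\sU+\Con(\sT)$.

Assume for a contradiction that $\sU+\Con(\sT)\vdash\lnot\tau$. By provable $\Sigma_1$-completeness, $\IS$ proves that $\tau$ implies the inconsistency of $\sU+\Con(\sT)$. Hence $\IS+\sP\vdash\lnot\tau$. Let $\delta(x)$ be the primitive recursive predicate
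$$\lnot\exists p\le x\,\big(\Prf(p,\lnot\sigma)\land a_{2b(p)+1}=x\big).$$
Then $\IS+\sP\vdash\forall x\,\delta(x)$. By Lemma~\ref{bounding}, applied with a dummy variable $y$, there is a number $c$ such that
$$\PA\vdash\forall x\ge c\,\big(A_\sP(x)\dn\to\delta(x)\big).$$

Now we reason in $\PA$ and suppose that $p$ witnesses $\sigma$. Put $x=a_{2b(p)+1}$. Then $p\le x$, the value $A_\sP(x)$ is defined, and $\delta(x)$ fails. It follows that $x<c$, and so $p<c$. But none of the finitely many numbers below $c$ is a proof of $\lnot\sigma$, and $\PA$ verifies this. Thus $\PA\vdash\lnot\sigma$, which contradicts $\sT\nvdash\lnot\sigma$.
\end{proof}

Theorem~\ref{order} already provides infinite descending chains of consistency strengths. We finish with a chain that descends in a much stronger sense. Such chains are known to exist, but the known constructions are metamathematical; see \cite{PW21}.

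Let $\sQ$ be a hierarchy for $\sT$. By contracting quantifiers, we regard $\forall k\,\sQ(k)$ as a principle $\sP$, with orbit $a_i$. Let $\sS_n$ be the sentence
$$\forall i\,\big(a_i\dn\land a_{i+1}\up\;\to\;\sQ(i-n)\big),$$
where subtraction is cut off at zero. For $\PA$ it says: if the orbit stops at the index $i$, then $F_{\varepsilon_0\cdot(i-n)}$ is total.

\begin{theorem}\label{descending}
All the sentences $\sS_n$ are true, and $\PA+\sS_n\vdash\one\sS_{n+1}$ for every $n$.
\end{theorem}

\begin{proof}
The sentences are true because $\sP$ is. We reason in $\PA+\sS_n$ and distinguish two cases.

Suppose that $\sP$ fails, and let $a_i$ be the last term of the orbit. We have $i>n$, since $a_{n+1}\dn$ is a true $\Sigma_1$-sentence. By $\sS_n$ we have $\sQ(i-n)$, and hence $\one\sQ(i-n-1)$. The $\Sigma_2$-statement that $a_i$ is the last term is $1$-provable. Together with $\sQ(i-n-1)$ it implies $\sS_{n+1}$. Therefore $\one\sS_{n+1}$.

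Suppose that $\sP$ holds. Let $\sO(x)$ say that $x$ is a term of the orbit, and let $\sR(x)$ be $\sQ(\lambda(x)-n-1)$. By the definition of a hierarchy, $\IS+\sP\vdash\forall x\,\one\sR(x)$. Since $\sO$ is unbounded, Lemma~\ref{cutting} gives
$$\one\exists x\,\big(\sO(x)\land\sR(x)\land A_\sP(x)\up\big).$$
Such an $x$ is the last term of the orbit and has the index $\lambda(x)$, so its existence implies $\sS_{n+1}$. Therefore $\one\sS_{n+1}$.
\end{proof}

\section{Conclusions}\label{conclusions}

Every finite tree can be embedded into arithmetic, with respect to $1$-provability, by sentences about fast-growing functions. Every countable partial order of consistency strengths occurs among the restrictions of the Paris--Harrington principle. So the linearity and well-foundedness observed among mathematical theories are not explained by the absence of syntax or of self-reference from their axioms.

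We do not claim that our sentences would have arisen on their own. The blocks were chosen for the purpose, and some such choice is necessary. If each instance of a principle provably implies the earlier ones, then its restriction to a $\sT$-provably infinite set is equivalent over $\sT$ to the whole principle. Any explanation of linearity has to exclude restrictions to sets that are infinite but not provably so.

We have not proved the analogue of Theorem~\ref{completeness} for ordinary provability, and we do not know whether it holds. The second part of Lemma~\ref{embedding} uses that the sentences $\sC_b$ are $1$-provable when they are true. For ordinary provability they would have to be provable when true. In Theorem~\ref{order} it was enough to secure this in one model, but for a tree it is needed at every node simultaneously. The sentences of \cite{Pak17} achieve it because a least proof of a contradiction is a $\Sigma_1$-object. It would be interesting to find a combinatorial object that can play the same role.

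\appendix

\section{Proof of the Bounding Lemma}\label{appendix}

We prove Lemma~\ref{bounding}. A proper cut $I$ of a model $\mathfrak M$ of $\PA$ is \emph{semiregular} if, for every $\mathfrak M$-finite set $S$ whose cardinality belongs to $I$, the set $S\cap I$ is bounded in $I$. We use the theorem of Kirby and Paris that every semiregular cut is a model of $\IS$ \cite{KP77}.

\begin{proof}[Proof of Lemma~\ref{bounding}]
Suppose that no number $c$ has the required property. By compactness, there are a countable model $\mathfrak M$ of $\PA$ and a nonstandard $a\in\mathfrak M$ such that $A_\sP(a)$ is defined and no $y<A_\sP(a)$ satisfies $\delta(a,y)$. We will find a cut $I$ with $a\in I<A_\sP(a)$ that is a model of $\IS+\sP$.

Let $S_0,S_1,\ldots$ be a list of all $\mathfrak M$-finite sets in which each set occurs infinitely often. We construct elements $u_n$, for standard $n$, such that $v_n=g_{a-n}(u_n)$ is defined and the intervals $[u_n,v_n)$ are nested. We start with $u_0=a$, so that $v_0=A_\sP(a)$.

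Given $u_n$, consider the points
$$w_i=g_{a-n-1}^{(i)}(u_n),\qquad i\le u_n+2.$$
They increase from $u_n$ to $v_n$. If $S_n$ has at most $u_n$ elements, then one of the $u_n+1$ intervals $[w_i,w_{i+1})$ with $1\le i\le u_n+1$ is disjoint from $S_n$, and we choose such an $i$. Otherwise we take $i=1$. We put $u_{n+1}=w_i$, so that $v_{n+1}=w_{i+1}$.

Let $I$ be the set of all $z\in\mathfrak M$ such that $z\le u_n$ for some $n$. Then $a\in I$, and $I$ lies below every $v_n$. We have $g_0(u_n)\le w_1\le u_{n+1}$, so $I$ is closed under $g_0$. In particular, $I$ is closed under exponentiation. Hence $\theta$ is absolute between $I$ and $\mathfrak M$, and $I\models\sP$.

The cut $I$ is semiregular. Indeed, let $S$ be an $\mathfrak M$-finite set whose cardinality belongs to $I$. For some $n$ we have $S=S_n$ and $|S|\le u_n$. Then $S$ is disjoint from $[u_{n+1},v_{n+1})$, so $S\cap I$ is bounded by $u_{n+1}$.

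Thus $I\models\IS+\sP$, and $I\models\delta(a,y)$ for some $y\in I$. The relation $\delta$ is given by a $\Sigma_1$-formula, so $\mathfrak M\models\delta(a,y)$. Since $y<A_\sP(a)$, this contradicts the choice of $a$.
\end{proof}

\end{document}
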